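\documentclass[a4paper,12pt]{amsart}
\usepackage[cm]{fullpage}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bsm}{\boldsymbol{m}}
\newcommand{\bsvarphi}{\boldsymbol{\varphi}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\im}{Im}
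\DeclareMathOperator{\gr}{gr}

\title{Projective reconstruction without a camera model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the reconstruction of an $n$-dimensional scene from cameras
about which nothing is known except that their fibers are linear.
For general cameras, we prove that the reconstruction is projectively unique
as soon as the dimensions of the images add up to more than $n$,
with one exception caused by projective duality.
For arbitrary cameras with one-dimensional fibers in general position,
we show that $\binom{n+1}{2}+1$ views suffice, and that this number is optimal.
As an application, we obtain a self-calibration theorem
for central and non-central cameras under general motion.
\end{abstract}

\maketitle

\section{Introduction}\label{sc:introduction}

Let $\bfk$ be $\bR$ or $\bC$, and let $\bP^n = \bP(V)$ be a projective space
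of dimension $n \ge 2$ over $\bfk$.
Maps are of class $C^\infty$ if $\bfk = \bR$, and holomorphic if $\bfk = \bC$.
A \emph{camera} on an open set $U \subset \bP^n$ is a submersion
\begin{align}
 \varphi \colon U \to M
\end{align}
to a manifold of dimension $1 \le m < n$
such that every connected component of a fiber is open in a linear subspace of $\bP^n$.
These components are the \emph{rays} of the camera.
A linear projection is a camera, and is called a \emph{pinhole camera} if $m = n-1$.
In general the rays need not have a common point,
and $M$ carries no projective structure.
For $n = 3$ and $m = 2$, this is the general imaging model of computer vision \cite{GN,PST},
which allows arbitrary lenses and mirrors.

Take cameras $\varphi_i \colon U \to M_i$ for $i = 1, \ldots, r$ on a connected open set,
and put $m_i \coloneqq \dim M_i$ and $\bsm \coloneqq (m_1, \ldots, m_r)$.
The image $X$ of the \emph{configuration}
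\begin{align}
 \bsvarphi \coloneqq (\varphi_1, \ldots, \varphi_r) \colon U \to M_1 \times \cdots \times M_r
\end{align}
is the set of point correspondences.
We assume $|\bsm| \coloneqq \sum_i m_i \ge n+1$;
otherwise $X$ is in general open in the product and carries no local information.

The projective reconstruction theorem of Hartley and Schaffalitzky \cite{HS},
in the form given by Ito, Miura, and Ueda \cite{IMU}, concerns linear projections.
It states that a general configuration of linear projections is determined by $X$
up to $\PGL(n+1,\bfk)$ \emph{among configurations of linear projections},
unless $\bsm = (1^{n+1})$, where there are two solutions.
We ask what remains true when the model of the camera is discarded.
In practical terms, one is handed pictures taken through unknown optics from unknown places,
and is told only which pixels match, and that light travels in straight lines.
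Is the shape of the scene still determined?

If two configurations $\bsvarphi$ and $\bsvarphi'$ are embeddings with the same image,
then $\bsvarphi'^{-1} \circ \bsvarphi$ takes rays to rays.
We therefore define a \emph{reconstruction} of $\bsvarphi$ to be a local diffeomorphism
\begin{align}
 F \colon U \to \bP^n
\end{align}
which sends each ray of each camera into a linear subspace of the same dimension.
The group $\PGL(n+1,\bfk)$ acts on the set of reconstructions,
and the true scene corresponds to the orbit of the inclusion.
There is a second candidate when $\bsm = (\frac{n+1}{2}, \frac{n+1}{2})$.
In this case the two rays through $x$ span a hyperplane $D(x)$
wherever $\bsvarphi$ is an immersion, and we obtain a map
\begin{align}\label{eq:D}
 D \colon U \to \bP(V^\vee) \cong \bP^n.
\end{align}
Our main result is the following.
The word `general' refers to the non-vanishing of a single polynomial
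in finitely many derivatives of the cameras (see Definition \ref{df:general}).

\begin{theorem}\label{th:main}
\begin{enumerate}
\item
If $\bsm \ne (\frac{n+1}{2}, \frac{n+1}{2})$,
then the reconstructions of a general configuration form one $\PGL(n+1,\bfk)$-orbit.
\item
If $\bsm = (\frac{n+1}{2}, \frac{n+1}{2})$,
then the reconstructions of a general configuration form exactly two orbits,
namely those of the inclusion and of $D$.
\item
Let $\psi_i \colon U_i \to M_i$ for $i = 1, \ldots, r$
be arbitrary cameras with one-dimensional rays.
If $r > \binom{n+1}{2}$, then for almost every $(g_i) \in \PGL(n+1,\bfk)^r$,
the reconstructions of $(\psi_i \circ g_i^{-1})_i$
on any non-empty connected open subset of $\bigcap_i g_i U_i$ form one orbit.
If $r \le \binom{n+1}{2}$, this is false for pinhole cameras.
\end{enumerate}
\end{theorem}

No genericity is imposed on the competing configuration.
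For two-dimensional pictures of three-dimensional space,
the theorem says that three general cameras determine the scene,
and that two determine it up to duality.
It also says that seven cameras of any kind in general position determine the scene,
while six pinhole cameras do not.

By Theorem \ref{th:main}.(1),(2), the threshold $|\bsm| \ge n+1$ of \cite{HS,IMU}
is unchanged when a finite-dimensional family of cameras
is replaced with one depending on arbitrary functions.
These statements neither contain nor follow from the linear theorem,
since linear projections need not be general in our sense.
The duality in (2) is a counterpart of the two-fold ambiguity
for a pair of two-slit cameras \cite{TSC}, which is the case $\bsm = (1^4)$ of \cite{HS}.
Our proof does not bound the order of the derivatives in the genericity condition.

In the language of web geometry, a reconstruction is a linearization of a linear web.
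The usual way to prove its uniqueness is to observe that
each foliation imposes linear conditions on the Schwarzian derivative of $F$ at a point
(cf.~\cite{Vil}).
Uniqueness is known for four foliations of the plane by Kasner \cite{Kas},
and for $n+2$ foliations by hyperplanes by Pirio \cite{Pir}
and Goldberg and Lychagin \cite{GL};
webs of higher codimension are also discussed in \cite{Pir}.
For one-dimensional rays, the linear conditions can suffice only if $r \ge n(n+2)/2$,
whereas Theorem \ref{th:main}.(1) needs just two cameras when $n \ge 4$.
The case $n = 2$ and $\bsm = (1,1,1)$ is the setting of Gronwall's conjecture,
for which we refer to \cite{Wan,Aga}; we make no claim about special planar webs.
Artstein-Avidan and Slomka \cite{AAS} show that $n+2$ general pencils of lines suffice
for injective maps defined on the whole real projective space and sending lines onto lines.
Theorem \ref{th:main}.(3) shows that the local answer is quadratic in $n$.

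Theorem \ref{th:main}.(3) also applies to self-calibration,
where all pictures are taken with one unknown camera.
The non-parametric results in \cite{NSG,Esp,RSL} assume that the rays have a common point,
and that the motions are pure rotations or translations.
We show in Theorem \ref{th:self} that seven views under general rigid motions
determine an analytic camera, central or not,
together with the motions and the scene up to similarity.
The hypotheses are that the directions of the rays fill an open set,
and that the scene is not locally contained in an analytic hypersurface.

The plan of the paper is as follows.
Section \ref{sc:cameras} introduces formal cameras and their generic properties.
In Section \ref{sc:separation}, we show that each reconstructed camera
depends on the other cameras through only finitely many constants.
The three parts of Theorem \ref{th:main} are proved
in Sections \ref{sc:pr1}, \ref{sc:pr2}, and \ref{sc:arbitrary}.
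Section \ref{sc:self} treats self-calibration.

\section{The geometry of generalized cameras}\label{sc:cameras}

Take affine coordinates $x = (x_1, \ldots, x_n)$ centered at a point of $U$.
When discussing a camera with an $m$-dimensional image, we put $k \coloneqq n-m$,
and write $x = (y,z)$ with $y \in \bfk^m$ and $z \in \bfk^k$.
Let $\hat z$ be the column vector with entries $1, z_1, \ldots, z_k$.
An $m \times (k+1)$ matrix $C = (b \ A)$ with first column $b$ defines the $k$-plane
\begin{align}
 L(C) \coloneqq \{ y = C \hat z \},
\end{align}
and these matrices form a chart $\Mat$ of the Grassmannian.
Suppose that the ray through the origin lies in this chart,
and let $u$ be coordinates on $M$ centered at $\varphi(0)$.
Near the origin the camera is given by
\begin{align}\label{eq:camera}
 y = C(\varphi(x)) \hat z,
\end{align}
where $C(u) = (b(u) \ A(u))$ satisfies $b(0) = 0$ and $\det db(0) \ne 0$.
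Conversely, any such $C(u)$ defines a camera by the implicit function theorem.
We can \emph{normalize} $u$ so that $b(u) = u$.
The rays are then described by the arbitrary function $A(u)$.

\begin{definition}\label{df:general}
A statement holds for a \emph{general} configuration if there is a non-zero polynomial $\Delta$
over $\bQ$, depending only on $n$ and $\bsm$,
in the Taylor coefficients of normalized $A_1, \ldots, A_r$, with the following property.
The statement holds whenever every point of $U$ is the origin
of affine coordinates in which $\Delta \ne 0$.
\end{definition}

In particular, a configuration with $\Delta \ne 0$ at one point is general near that point.

For a local diffeomorphism $F$ into an affine chart, set
\begin{align}\label{eq:Gamma}
 \Gamma(v,w) \coloneqq (dF)^{-1} d^2F(v,w).
\end{align}
Composing $F$ with a projective transformation adds to $\Gamma$
a tensor of the form $\alpha(v) w + \alpha(w) v$,
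and the covector $\alpha$ can be prescribed at one point.
The class $S(F)$ of $\Gamma$ modulo such tensors is the \emph{Schwarzian derivative} of $F$.
It vanishes at a point if and only if $\Gamma(v,v) \wedge v = 0$ there for all $v$.
It is classical that $S(F)$ vanishes on a connected open set
if and only if $F$ is projective there.
Applying this locally to $F_1 \circ F_2^{-1}$,
we see that $S(F_1) = S(F_2)$ if and only if $F_1$ and $F_2$ lie in the same orbit.

We prove Theorem \ref{th:main}.(1),(2) through formal power series.
Let $R \coloneqq \bC[[x]]$, and let $\cK$ be its field of fractions.
A \emph{formal configuration} is given by matrices $C_1(u), \ldots, C_r(u)$ as above,
with entries formal power series over $\bC$.
It is \emph{generic} if all their coefficients, except $b_i(0) = 0$,
are algebraically independent over $\bQ$.
A \emph{formal reconstruction} is a series $F = x + (\text{higher order terms}) \in R^n$
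together with a formal configuration $\bsvarphi'$ such that
\begin{align}\label{eq:formal}
 \bsvarphi = \bsvarphi' \circ F.
\end{align}
Objects attached to $\bsvarphi'$ carry a prime. Note that $C_i'(0) = C_i(0)$.

Put $k_i \coloneqq n - m_i$ and $c \coloneqq |\bsm| - n \ge 1$.
Let $R_i \coloneqq \bC[[\varphi_i]] \subset R$, with maximal ideal $\fm_i$.
Then $R = R_i[[z]]$, and $R/\fm_i R = \bC[[z]]$ is the ring of formal functions
on $L_i \coloneqq L(C_i(0))$. We further set
\begin{align}
 T_i \coloneqq \ker d\varphi_i \subset R^n, \qquad
 \Pi_i \coloneqq \bigcap_{j \ne i} T_j, \qquad
 \theta_i \coloneqq dy - A_i(0) dz.
\end{align}
Let $\Xi_i \subset \bC[[z]]^{m_i}$ be the module of row vectors $\xi$
such that $\xi \theta_i$ annihilates $\Pi_i$ along $L_i$.

For a generic configuration, all intersections of the subspaces $T_i(0)$
have the expected dimension.
This transversality implies that $\bsvarphi$ is an immersion,
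and that $\Pi_i$ and $\Xi_i$ are direct summands
of ranks $\max \{ 0, m_i - c \}$ and $\min \{ m_i, c \}$.

\begin{lemma}\label{lm:generic}
A generic formal configuration has the following properties.
\begin{enumerate}
\item
For $i \ne j$, the elements of $T_i + T_j$ and their iterated brackets
span the tangent space at the origin.
\item
Let $Q(z,\xi)$ be a polynomial over $\bC$ of degree at most two in $z$
and homogeneous of degree two in $\xi$.
If $Q(z,\xi(z)) = 0$ for all $\xi(z) \in \Xi_i$, then $Q = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (2), it is enough to prove the corresponding statement on the line $z = \tau w$
for each non-zero $w \in \bQ^{k_i}$.
This statement, like (1), asserts that a matrix has full rank,
where the entries are rational functions over $\bQ$ of the coefficients of the cameras.
Hence it suffices to give one transversal example in each case.

We use the following freedom.
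Along a line through the origin which is not contained in $T_j(0)$,
the subspaces $T_j$ can be prescribed arbitrarily, starting from $T_j(0)$.
Indeed, take linear coordinates in which the line is the $y_1$-axis and $T_j(0) = \{ y = 0 \}$,
and let $A_j$ depend only on $u_1$.

(1) Let the rays of $\varphi_i$ be parallel, and take $w \in T_i(0) \setminus T_j(0)$.
Choose $T_j$ along $\tau w$ so that it contains a vector $v(\tau)$
whose derivatives at zero span $\bC^n$.
These derivatives are the values at the origin of the iterated brackets
of the constant field $w \in T_i$ with an extension of $v$ to an element of $T_j$.

(2) Choose the subspaces $T_j(0)$ for $j \ne i$ so that none contains the given line in $L_i$.
Along this line put $T_j(\tau) = h(\tau) T_j(0)$ for all $j \ne i$,
where $h(\tau)$ is a formal curve of linear automorphisms preserving $T_i(0)$ with $h(0) = 1$.
Then $\Pi_i(\tau) = h(\tau) \Pi_i(0)$.
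The action of $h(\tau)$ on $\bC^n / T_i(0)$ is arbitrary,
so we can arrange that the restriction of $\Xi_i$ to the line contains
\begin{align}
 \xi(\tau) = \sum_{\nu=0}^{m_i-1} \tau^{3(2^\nu - 1)} \xi^{(\nu)},
\end{align}
where the $\xi^{(\nu)}$ form a basis with $\xi^{(0)} \in \Xi_i(0)$.
The integers $3(2^\mu + 2^\nu) + d$ for $\mu \le \nu$ and $0 \le d \le 2$ are distinct.
Thus distinct monomials of $Q(\tau,\xi)$, written in this basis,
give distinct powers of $\tau$.
\end{proof}

\section{Separation of the cameras}\label{sc:separation}

In this section and the next, we fix a generic formal configuration $\bsvarphi$
and an arbitrary formal reconstruction $(F, \bsvarphi')$.

The first lemma combines Abel's method of elimination for functional equations
(see \cite{PP}) with the following theorem of Gabber \cite{Gab}:
if $\cD$ is a filtered ring such that $\gr \cD$ is a commutative Noetherian $\bQ$-algebra,
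and $I \subset \cD$ is a left ideal,
then $\sqrt{\gr I}$ is closed under the Poisson bracket.
The same then holds for each minimal prime $\fp$ over $\gr I$.
To see this, take $s \notin \fp$ lying in all the other minimal primes,
and use $\{ sa, sb \} \equiv s^2 \{ a, b \} \bmod \fp$ for $a, b \in \fp$.

\begin{lemma}\label{lm:abel}
Let $E_j \subset R^s$ be a finitely generated $R_j$-submodule for each $j$.
Then $E_i \cap \sum_{j \ne i} E_j$ is finite-dimensional over $\bC$.
\end{lemma}

\begin{proof}
By taking components, we may assume $s = 1$.
Let $W$ be the intersection in question,
and let $I$ be its annihilator in $\cD \coloneqq \cK[\partial_1, \ldots, \partial_n]$,
filtered by order.

Let $E \subset \cK$ be an $R_j$-module generated by $f_1, \ldots, f_l$,
and let $0 \ne v \in T_j$.
The vectors $(v^d f_1, \ldots, v^d f_l)$ for $d \ge 0$ are linearly dependent over $\cK$.
Since $v$ kills $R_j$, some monic polynomial in $v$ with coefficients in $\cK$ kills $E$.
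Moreover, by the chain rule, any element of $\cD$ maps $E$
into a finitely generated $R_j$-submodule of $\cK$.

Let $\fp$ be a minimal prime over $\gr I$.
As $W \subset E_i$, it contains the symbols of all elements of $T_i$.
Given non-zero $v_j \in T_j$ for $j \ne i$, we can kill the modules $E_j$ one after another
by the previous paragraph.
This gives an element of $I$ whose symbol is a product of powers of the symbols of the $v_j$.
Since the $v_j$ are arbitrary,
$\fp$ contains the symbols of all elements of $T_j$ for some $j \ne i$.
By Gabber's theorem and Lemma \ref{lm:generic}.(1),
it contains the symbols of $\partial_1, \ldots, \partial_n$.

Therefore $\cD/I$ is finite-dimensional over $\cK$.
The elements of $W$ are horizontal vectors of the dual connection,
and the field of constants of $\cK$ is $\bC$.
Hence $\dim_\bC W \le \dim_\cK \cD/I$.
\end{proof}

We apply this to the normal module
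$\cN \coloneqq R^{|\bsm|} / d\bsvarphi(R^n) \cong R^c$ of $X$.
Differentiation of \eqref{eq:camera} gives
\begin{align}\label{eq:J}
 dy - A_i(\varphi_i) dz = J_i \, d\varphi_i, \qquad
 J_i \coloneqq \partial_u (C_i(u) \hat z) |_{u = \varphi_i},
\end{align}
and $J_i$ is invertible. Define $R_i$-linear maps
\begin{align}
 \rho_i, \rho_i' \colon R_i^{m_i \times (k_i+1)} \to \cN
\end{align}
by sending $\dot C(u)$ to the classes of $J_i^{-1} \dot C(\varphi_i) \hat z$
and $(J_i'^{-1} \dot C(\varphi_i') \hat z) \circ F$ respectively,
placed in the $i$-th summand of $R^{|\bsm|} = \bigoplus_j R^{m_j}$.
They describe how $X$ moves when the $i$-th camera is deformed.
Let $\bar\rho_i, \bar\rho_i' \colon \bC^{m_i \times (k_i+1)} \to \cN / \fm_i \cN$
be their reductions. By \eqref{eq:J},
\begin{align}\label{eq:kernel}
 \bar\rho_i(\dot C) = 0 \iff
 \dot C \hat z = \theta_i(\eta) \text{ for a section } \eta \text{ of } \Pi_i \text{ along } L_i.
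\end{align}
The same holds for $\bar\rho_i'$ and $\Pi_i'$.

\begin{lemma}\label{lm:rho}
The maps $\bar\rho_i$ and $\rho_i$ are injective.
\end{lemma}

\begin{proof}
If $\bar\rho_i(\dot C) = 0$, then $(\xi \dot C \hat z)^2$ vanishes on $\Xi_i$
by \eqref{eq:kernel}, so $\dot C = 0$ by Lemma \ref{lm:generic}.(2).
The injectivity of $\rho_i$ follows by looking at the terms of lowest order in $u$.
\end{proof}

\begin{lemma}\label{lm:separation}
\begin{enumerate}
\item The map $\rho_i'$ is injective.
\item If $m_i \ge 2$, then $\bar\rho_i'$ is injective.
\item The coefficients of $C_i'$ generate an extension of finite transcendence degree
of the field generated by the coefficients of $C_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta$ be a derivation of the field $\bC$,
and write $f^\delta$ for the series obtained by applying $\delta$ to the coefficients of $f$.
From \eqref{eq:camera} we get $\varphi_i^\delta = - J_i^{-1} C_i^\delta(\varphi_i) \hat z$,
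and similarly for $\varphi_i'$. From \eqref{eq:formal} we get
\begin{align}
 \bsvarphi^\delta - (\bsvarphi')^\delta \circ F
 = (d\bsvarphi' \circ F) F^\delta \in d\bsvarphi(R^n).
\end{align}
Thus $\sum_j \rho_j(C_j^\delta) = \sum_j \rho_j'((C_j')^\delta)$.
With $E_j \coloneqq \im \rho_j + \im \rho_j'$, this implies
\begin{align}\label{eq:W}
 \rho_i(C_i^\delta) - \rho_i'((C_i')^\delta) \in W_i \coloneqq E_i \cap \sum_{j \ne i} E_j.
\end{align}
The space $W_i$ does not depend on $\delta$, and is finite-dimensional by Lemma \ref{lm:abel}.

(1) A derivation can take arbitrary values on algebraically independent elements.
Hence $C_i^\delta$ can be any matrix whose first column vanishes at $u = 0$.
It follows from \eqref{eq:W} that $E_i / \im \rho_i'$ is finite-dimensional over $\bC$.
So $\im \rho_i'$ has the same rank over $R_i$ as $E_i$,
which is at least $m_i(k_i+1)$ by Lemma \ref{lm:rho}. This proves (1).

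(2) Let $f \in E_i$. For large $d$, we can write $u_1^d f = \rho_i'(a_1)$
and $u_2^d f = \rho_i'(a_2)$.
Then $u_2^d a_1 = u_1^d a_2$ by (1), so $u_1^d$ divides $a_1$ and $f \in \im \rho_i'$.
Hence $\rho_i = \rho_i' \circ P$ for a square matrix $P$ over $R_i$.
Since $\bar\rho_i$ is injective, $P(0)$ is invertible and $\bar\rho_i'$ is injective.

(3) If $C_i^\delta = 0$, then $(C_i')^\delta$ lies in $(\rho_i')^{-1}(W_i)$,
which is finite-dimensional by (1).
If the transcendence degree were infinite,
such derivations would give infinitely many linearly independent matrices $(C_i')^\delta$.
\end{proof}

Let $\bF \subset \bC$ be the field generated by the entries of $C_1(0)$
and the coefficients of $C_j$ and $C_j'$ for $j \ge 2$.
The next lemma allows us to pass from the rays of the first camera
to all nearby linear subspaces.

\begin{lemma}\label{lm:dense}
Let $\Phi(C)$ be a power series over $\bF$ in the entries of $C - C_1(0)$.
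If $\Phi(C_1(u)) = 0$, then $\Phi = 0$.
\end{lemma}

\begin{proof}
Let $\bF_d$ be the field generated by the coefficients of $C_2, \ldots, C_r$
and of the truncation $C_{\le d}$ of $C_1$ to degrees at most $d$.
The transcendence degree of $\bF \bF_d$ over $\bF_d$ is finite
by Lemma \ref{lm:separation}.(3), and is non-increasing in $d$.
Fix $d$ from which it is constant.
Then the coefficients of $C_1$ in degrees above $d$
are algebraically independent over $\bF \bF_d$.
Each coefficient of $\Phi(C_1(u))$ is a polynomial in them over this field,
so we may specialize them at will. In particular,
\begin{align}
 \Phi \bigl( C_{\le d}(u) + u_1^{d+1} \dot C \bigr) = 0
\end{align}
for every constant matrix $\dot C$.
Expanding in $\dot C$, we find that all partial derivatives of $\Phi$
vanish at $C_{\le d}(u)$. Now put $u = 0$.
\end{proof}

\section{Projective reconstruction in the case $\bsm \ne (\frac{n+1}{2}, \frac{n+1}{2})$}
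\label{sc:pr1}

Number the cameras so that $m \coloneqq m_1$ is the smallest of the $m_i$,
and put $k \coloneqq n - m$. The exceptional $\bsm$ is allowed
up to and including Proposition \ref{pr:formal}. Set
\begin{align}
 G \coloneqq (\varphi_2, \ldots, \varphi_r), \qquad
 G' \coloneqq (\varphi_2', \ldots, \varphi_r').
\end{align}
These series have coefficients in $\bF$, and $G = G' \circ F$.

\begin{lemma}\label{lm:immersion}
If $c \ge m$, then $S(F)(0) = 0$.
\end{lemma}

\begin{proof}
In this case $G'$ is an immersion,
so $F$ and the tensor $\Gamma$ in \eqref{eq:Gamma} have coefficients in $\bF$.
For $w \in \bQ^k$ and $C = (b \ A)$, put $v = (Aw, w)$,
and evaluate $(dy - A \, dz)(\Gamma(v,v))$ at $x = (b,0)$.
The resulting series in $C - C_1(0)$ vanishes at $C_1(u)$,
because $F$ maps the rays of $\varphi_1$ to linear subspaces.
By Lemma \ref{lm:dense}, it is zero.
Putting $b = 0$, we see that $\Gamma(v,v)$ at the origin
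lies in every $k$-dimensional subspace containing $v$.
As $k < n$, it is proportional to $v$.
\end{proof}

Assume $c < m$ in the next two lemmas.
Then $m \ge 2$, and $G$ and $G'$ are submersions to a space of dimension $k + c$.

\begin{lemma}\label{lm:Psi}
There exist a formal automorphism $\Psi$ of $\Mat$ at $C_1(0)$
and a family of formal changes of variables $z' = z'(C,z)$
such that $C_1'(u) = \Psi(C_1(u))$ and
\begin{align}\label{eq:Psi}
 G(C \hat z, z) = G'(\Psi(C) \hat z', z').
\end{align}
\end{lemma}

\begin{proof}
The restrictions of $G$ and $G'$ to $L_1$ are immersions with the same differential at zero.
After permuting the coordinates of the target,
we can therefore write $G(L(C))$ and $G'(L(C))$
as graphs of series $f(C,w)$ and $f'(C,w)$ over the first $k$ coordinates $w$.
These series have coefficients in $\bF$, and \eqref{eq:formal} gives
\begin{align}\label{eq:graphs}
 f(C_1(u), w) = f'(C_1'(u), w).
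\end{align}
The derivative of $f$ at $C_1(0)$ in a direction $\dot C$ vanishes identically in $w$
if and only if $dG(\dot C \hat z, 0)$ is tangent to $G(L_1)$.
By \eqref{eq:kernel}, this means $\bar\rho_1(\dot C) = 0$.
Hence the derivatives of $f$ and $f'$ with respect to $C$ are injective at $C_1(0)$,
by Lemmas \ref{lm:rho} and \ref{lm:separation}.(2).

Choose $m(k+1)$ Taylor coefficients of $f'$ with respect to $w$
which form a coordinate system on $\Mat$ at $C_1(0)$.
Define $\Psi$ over $\bF$ by requiring that these coefficients of $f'(\Psi(C),w)$
agree with those of $f(C,w)$.
Then $C_1' = \Psi(C_1)$ by \eqref{eq:graphs}.
Every coefficient of $f'(\Psi(C),w) - f(C,w)$ vanishes at $C_1(u)$,
and so is zero by Lemma \ref{lm:dense}.
This gives \eqref{eq:Psi}.
Finally, $\Psi$ is invertible since the derivative of $f$ is injective.
\end{proof}

We recall two standard facts on $m \times (k+1)$ matrices with $m, k+1 \ge 2$.
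First, the group $H$ of linear automorphisms preserving the matrices of rank one
consists of the maps $C \mapsto P_1 C P_2$,
possibly composed with the transposition if $m = k+1$.
Second, a homogeneous polynomial map $\Mat \to \Mat$ of degree $d \ge 2$
whose differential lies everywhere in the Lie algebra of $H$
has the form $C \mapsto CBC$ if $d = 2$, and is zero if $d \ge 3$.
The latter says that $\mathfrak{sl}_{n+1}$, with the grading given by the Grassmannian,
is the full prolongation of its non-positive part \cite[Section 5]{Yam}.

\begin{lemma}\label{lm:grassmann}
Either $\Psi(L) = gL$ for some $g \in \PGL(n+1,\bC)$,
or $m = k+1$ and $\Psi(L) = g(L^\perp)$
for a projective isomorphism $g$ from the dual space to $\bP^n$.
\end{lemma}

\begin{proof}
Let $\cO \coloneqq \bC[[C - C_1(0)]]$.
Take a covector $\omega$ on the target of $G$, with coefficients in $\cO[[z]]$,
which is conormal to $G(L(C))$ at the point \eqref{eq:Psi}. Write
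\begin{align}
 G^* \omega = \xi (dy - A \, dz), \qquad G'^* \omega = \xi' (dy - A' dz),
\end{align}
where $\Psi(C) = (b' \ A')$.
The specializations of these $\xi$ at $C = C_1(0)$ exhaust $\Xi_1$.
Differentiating \eqref{eq:Psi} in a direction $\dot C$ and applying $\omega$, we obtain
\begin{align}
 \xi \dot C \hat z = \xi' \, d\Psi(\dot C) \, \hat z'.
\end{align}
Thus the contragredient $d\Psi^\vee$ of $d\Psi$ with respect to the trace pairing
sends $\hat z \xi$ to $\hat z' \xi'$, which has rank at most one.

Any $2 \times 2$ minor of $d\Psi^\vee(\hat z \xi)$ is a polynomial in $(z,\xi)$ over $\cO$
of the degrees considered in Lemma \ref{lm:generic}.(2), and vanishes on all the above $\xi$.
Applying that lemma to its terms of lowest order in $C - C_1(0)$,
we see that it is the zero polynomial.
Hence $d\Psi^\vee$ preserves the matrices of rank one, and $d\Psi \in H(\cO)$.

Translations of $\Mat$, the maps $C \mapsto P_1 C P_2$,
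and the maps $C \mapsto C(1 + BC)^{-1}$ are induced by projective transformations.
The transposition is of the form $L \mapsto g(L^\perp)$.
All these maps have differentials in $H$.
Composing with them, we may assume that $\Psi$ fixes $C = 0$ and is tangent to the identity.
The differential of the first non-linear term of $\Psi$ then lies in the Lie algebra of $H$.
By the second fact above, a quadratic term can be removed with $C(1 + BC)^{-1}$,
and after that $\Psi$ is the identity.
\end{proof}

\begin{proposition}\label{pr:formal}
Either $S(F)(0) = 0$, or $\bsm = (\frac{n+1}{2}, \frac{n+1}{2})$ and $F = g \circ D$
for a projective isomorphism $g$.
\end{proposition}

\begin{proof}
By Lemma \ref{lm:immersion}, we may assume $c < m$.
Regard $x$ as a $\cK$-point of $\bP^n$.
Let $L_x$ be the ray of $\varphi_1$ through $x$, and $P_x$ the intersection of the other rays,
both viewed as linear subspaces over $\cK$.
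Let $L_x'$ and $P_x'$ be the corresponding subspaces for $\bsvarphi'$ through $F(x)$. Then
\begin{align}\label{eq:LP}
 \dim P_x = \dim P_x' = m - c, \qquad L_x' = \Psi(L_x), \qquad L_x' \cap P_x' = \{ F(x) \}.
\end{align}
Substitute in \eqref{eq:Psi} the matrix $C = (b \ A)$ with $b = y - Az$,
where the entries of $A - A_1(0)$ are new variables.
Then $L(C)$ is the generic $k$-plane through $x$.
The point $(\Psi(C) \hat z', z')$ has the same image under $G'$ as $F(x)$,
and hence lies on $P_x'$.
Since $\Psi$ is algebraic by Lemma \ref{lm:grassmann},
it follows that $\Psi(L)$ meets $P_x'$ for every $k$-plane $L$ through $x$.

Suppose that $\Psi(L) = gL$. Then every $k$-plane through $gx$ meets $P_x'$.
Since $k + \dim P_x' < n$, this forces $gx \in P_x'$.
We also have $gx \in L_x'$, so $F(x) = gx$.

Suppose that $m = k+1$ and $\Psi(L) = g(L^\perp)$.
Then $g^{-1} P_x'$ meets every $k$-plane in the $2k$-dimensional space $x^\perp$,
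so its intersection with $x^\perp$ has dimension at least $k$.
By \eqref{eq:LP}, we get $c = 1$ and $g^{-1} P_x' \subset x^\perp$.
Now $|\bsm| = n+1 = 2m$, and the minimality of $m$ gives $\bsm = (m,m)$.
The subspace $P_x'$ is defined over $R_2$,
while $x = (C_2(u) \hat z, z)$ is affine linear in the coordinates $z$ along $P_x$.
Hence $g^{-1} P_x' \subset P_x^\perp$, and equality holds by dimension.
Therefore $g^{-1} F(x) = L_x^\perp \cap P_x^\perp = D(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}.(1)]
Take normalized formal cameras for which the coefficients of the $A_i$
are algebraically independent, and let $\bQ(A)$ be the field they generate.
Substituting for $u$ series $b_i(u)$ with further independent coefficients
gives a generic formal configuration with the same rays.
Thus Proposition \ref{pr:formal} applies to the normalized cameras.

Regard the coefficients of $F = x + \cdots$ and of the $C_i'$ as unknowns.
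They define a formal reconstruction if and only if
$F(u + A_i(u) z, z) \in L(C_i'(u))$ for all $i$.
This is a countable system of polynomial equations over $\bQ$
in the unknowns and the coefficients of the $A_i$.
Add new unknowns $t_\nu$ and the equation
\begin{align}\label{eq:nonzero}
 \sum_\nu t_\nu S(F)(0)_\nu = 1,
\end{align}
where $S(F)(0)_\nu$ are the components of $S(F)(0)$.
By Proposition \ref{pr:formal}, the system has no solution in $\bC$.
The Nullstellensatz holds for countably many variables over $\bC$,
so $1$ is a polynomial combination of finitely many of the equations.
Applying a $\bQ(A)$-linear projection $\bC \to \bQ(A)$ and clearing denominators,
we express a non-zero polynomial $\Delta$ in the coefficients of the $A_i$
as such a combination over $\bQ$.

This identity remains valid for arbitrary values of the coefficients.
An actual reconstruction gives a formal one at each point,
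after composition with a projective transformation.
Hence $S(F)$ vanishes wherever $\Delta \ne 0$, and $F$ is projective for a general configuration.
\end{proof}

\section{Projective reconstruction in the case $\bsm = (\frac{n+1}{2}, \frac{n+1}{2})$}
\label{sc:pr2}

Let $r = 2$ and $m_1 = m_2 = m$ with $n = 2m-1$, so that $m \ge 2$.
If $x$ lies on a ray spanning $L$, then the hyperplane $D(x)$ contains $L$.
So $D$ maps the ray into $L^\perp$, which has the same dimension $m-1$.
Thus $D$ is a reconstruction whenever it is a local diffeomorphism.

\begin{lemma}\label{lm:dual}
For a general configuration, $D$ is a local diffeomorphism and $S(D)$ is nowhere zero.
\end{lemma}

\begin{proof}
At the origin, these are Zariski open conditions defined over $\bQ$
on finitely many Taylor coefficients of the cameras.
It is enough to satisfy them with one holomorphic example.

Take a symplectic form on $V$ and two Lagrangian subspaces meeting in a line.
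The symplectic group is transitive on $\bP(V)$.
Hence each of the two subspaces can be moved in a family of Lagrangian subspaces
passing through the nearby points of a transversal $m$-plane.
This gives two cameras, for which $D(x)$ is the symplectic orthogonal of $x$.
So the condition $\det dD(0) \ne 0$ is not empty.

By truncating a generic formal configuration at high order,
we obtain holomorphic cameras with $\det dD(0) \ne 0$ which satisfy Lemma \ref{lm:generic}.(2).
Along $L_1$, the hyperplane $D(x)$ has an equation $\zeta(z)(y - A_1(0) z) = 0$,
where $\zeta(z)$ generates $\Xi_1$.
If $D$ were projective, we could take $\zeta$ affine linear in $z$.
One of the polynomials $(\xi_\mu \zeta_\nu(z) - \xi_\nu \zeta_\mu(z))^2$
would then contradict Lemma \ref{lm:generic}.(2).
Hence $S(D)$ is non-zero at some nearby point, which we take as the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}.(2)]
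By Lemma \ref{lm:dual}, the inclusion and $D$ are reconstructions in different orbits.
The components of $S(D)(0)$ are rational functions over $\bQ$
of the coefficients of $A_1$ and $A_2$.
We repeat the proof of Theorem \ref{th:main}.(1),
adding to \eqref{eq:nonzero} a similar equation expressing $S(F)(0) \ne S(D)(0)$.
By Proposition \ref{pr:formal}, the system again has no solution.
It follows that, for a general configuration and any reconstruction $F$,
one has $S(F) = 0$ or $S(F) = S(D)$ at each point.
These two alternatives define disjoint closed subsets of the connected set $U$,
so one of them holds everywhere.
\end{proof}

\section{Arbitrary cameras for $r > \binom{n+1}{2}$}\label{sc:arbitrary}

In this section all rays are one-dimensional, and $N \coloneqq \binom{n+1}{2}$.
We begin with the lower bound.
For $n = 3$, the map in the next lemma is the classical double cover of $\bP^3$
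branched along a Kummer surface \cite{Hud}.

\begin{lemma}\label{lm:quadrics}
If $r \le N$, then $r$ pinhole cameras with general centers
have a non-projective reconstruction near a general point.
\end{lemma}

\begin{proof}
We may assume $r = N$.
For a basis $e_0, \ldots, e_n$ of $V$, the quadrics through the $N$ points $[e_i - e_j]$
are spanned by $x_i (x_0 + \cdots + x_n)$ for $0 \le i \le n$, and define the identity map.
By semicontinuity, the quadrics through $N$ general points
form a space of dimension $n+1$, and define a dominant map $F \colon \bP^n \dashrightarrow \bP^n$.
If $F$ were projective, these quadrics would be all the multiples of one linear form,
and the $N \ge n+1$ general points would lie on a hyperplane.
Finally, if a quadratic form $q$ vanishes at $p$, then $q(x + \tau p)$ is affine linear in $\tau$.
Hence $F$ maps the lines through each center to lines.
\end{proof}

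Now let $r = N+1$. Choose a nowhere zero vector field tangent to the rays of the $a$-th camera,
and let $v_a$ and $B_a$ be its value and differential at the origin.
We consider $\mathbf{j} \coloneqq (v_a, B_a)_a$ as a point of a complex affine space.

Let $F$ be a reconstruction, and let $\Gamma$ and $\Theta_w$ be the values at the origin
of the tensor \eqref{eq:Gamma} and of its derivative in a direction $w$.
After composing $F$ with a projective transformation,
the following hold with $s = t = 1$, where $e_1, \ldots, e_n$ is the standard basis:
\begin{gather}
 \text{the $i$-th coordinate of } \Gamma(e_i,e_i) \text{ is zero}, \label{eq:E0} \\
 \Gamma(v_a,v_a) \wedge v_a = 0, \label{eq:E1} \\
 \Theta_w(v_a,v_a) \wedge v_a
  + s \bigl( 2 \Gamma(v_a, B_a w) \wedge v_a + \Gamma(v_a,v_a) \wedge B_a w \bigr) = 0,
  \label{eq:E2} \\
 \Theta_w(w',w'') + t \, \Gamma(w, \Gamma(w',w'')) \text{ is symmetric in } w, w', w''.
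  \label{eq:E3}
\end{gather}
Indeed, \eqref{eq:E1} holds because rays go to lines, \eqref{eq:E2} is its derivative,
and the tensor in \eqref{eq:E3} is $(dF)^{-1} d^3F$.
We now regard these as equations for tensors $\Gamma$ and $\Theta$,
with $\Gamma$ and each $\Theta_w$ symmetric, depending on parameters $s$ and $t$.

Let $\mathbf{j}_0$ be the point where the first $N$ vectors $v_a$
are the $e_i$ and the $e_i - e_j$ for $i < j$, with $B_a = 0$, and where
\begin{align}
 v_{N+1} = \one \coloneqq e_1 + \cdots + e_n, \qquad B_{N+1} = \mathrm{id}.
\end{align}
It comes from $N$ parallel projections and one pinhole camera with center $-\one$.

\begin{lemma}\label{lm:model}
For $\mathbf{j} = \mathbf{j}_0$ and $(s,t) \ne (0,0)$,
the only solution of \eqref{eq:E0}--\eqref{eq:E3} is $\Gamma = 0$, $\Theta = 0$.
\end{lemma}

\begin{proof}
Equations \eqref{eq:E0}--\eqref{eq:E2} for the first $N$ cameras give
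\begin{align}
 \Gamma(e_i,e_j) = \gamma_{ij}(e_i - e_j), \qquad
 \Theta_{e_l}(e_i,e_j) = p_{il} e_j + p_{jl} e_i + \gamma_{ijl}(e_i - e_j),
\end{align}
where $\gamma_{ij}$ and $\gamma_{ijl}$ are skew-symmetric in $i$ and $j$.
Put $p_i \coloneqq p_{ii}$.
Comparing \eqref{eq:E3} at $(e_j,e_i,e_i)$ and $(e_i,e_i,e_j)$ for $i \ne j$, we find
\begin{align}\label{eq:iji}
 \gamma_{iji} = p_i + t \gamma_{ij}^2, \qquad 2 p_{ij} = p_{ji} + p_i.
\end{align}
Hence $p_{ij} = (2p_i + p_j)/3$.
For distinct $i, j, l$, the coefficients of $e_i$ in \eqref{eq:E3}
at $(e_l,e_i,e_j)$ and $(e_i,e_j,e_l)$ give
\begin{align}
 p_{jl} + \gamma_{ijl} = t q_{ijl}, \qquad
 q_{ijl} \coloneqq \gamma_{ij}\gamma_{jl} + \gamma_{jl}\gamma_{li} + \gamma_{li}\gamma_{ij}.
\end{align}
Since $q_{ijl}$ is symmetric, the skew-symmetric and symmetric parts in $i$ and $j$ are
\begin{align}\label{eq:ijl}
 3 \gamma_{ijl} = p_i - p_j, \qquad p_i + p_j + p_l = 3 t q_{ijl}.
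\end{align}

We next use the last camera.
The vector $\Gamma(\one,\one) = 2 \sum_{i,j} \gamma_{ij} e_i$ is proportional to $\one$,
and its coordinates add up to zero. Hence
\begin{align}\label{eq:rows}
 \sum_j \gamma_{ij} = 0,
\end{align}
and $\Gamma(\one, e_l) = \sum_i \gamma_{il} e_i$.
In the same way, \eqref{eq:E2} gives $\sum_j \gamma_{ijl} + s \gamma_{il} = 0$.
For $i \ne l$, substitution of \eqref{eq:iji} and \eqref{eq:ijl} turns this into
\begin{align}\label{eq:last}
 \frac{(n-1) p_i - 2 p_l - \sum_j p_j}{3} - t \gamma_{il}^2 + s \gamma_{il} = 0.
\end{align}
Exchanging $i$ and $l$ and subtracting, we get $(n+1)(p_i - p_l) + 6 s \gamma_{il} = 0$.
Summation over $l$ and \eqref{eq:rows} show that all $p_i$ have the same value $p$. Therefore
\begin{align}\label{eq:final}
 s \gamma_{il} = 0, \qquad t \gamma_{il}^2 = -p \qquad (i \ne l).
\end{align}

Suppose that $\Gamma \ne 0$. Then $s = 0$ and $t \ne 0$,
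so $\gamma_{il} = \pm \gamma$ for all $i \ne l$ and some $\gamma \ne 0$.
Orient the complete graph on $\{ 1, \ldots, n \}$ by $i \to l$ when $\gamma_{il} = \gamma$.
An oriented $3$-cycle would give $q_{ijl} = 3\gamma^2$,
whereas \eqref{eq:ijl} and \eqref{eq:final} give $q_{ijl} = -\gamma^2$.
So the orientation is a total order, and its first vertex violates \eqref{eq:rows}.
Thus $\Gamma = 0$. Then $p = 0$ by \eqref{eq:final},
and $\Theta = 0$ by \eqref{eq:iji} and \eqref{eq:ijl}.
\end{proof}

Let $\cB$ be the Zariski closure of the set of $\mathbf{j}$
for which the system with $s = t = 1$ has a solution with $\Gamma \ne 0$.
If $\mathbf{j} \notin \cB$, then $S(F)(0) = 0$ for every reconstruction $F$.
The set $\cB$ is invariant under the operations
\begin{align}\label{eq:scaling}
 (v_a, B_a) \mapsto (\lambda v_a, \lambda B_a + v_a \otimes \alpha) \ \text{ for one } a,
 \qquad
 B_a \mapsto \lambda B_a \ \text{ for all } a,
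\end{align}
where $\lambda \ne 0$ and $\alpha$ is a covector.
For the second operation, replace $(\Gamma,\Theta)$ with $(\lambda \Gamma, \lambda^2 \Theta)$.

\begin{lemma}\label{lm:closed}
One has $\mathbf{j}_0 \notin \cB$.
\end{lemma}

\begin{proof}
The Zariski and Euclidean closures of a constructible set agree.
If $\mathbf{j}_0 \in \cB$, there are thus points $\mathbf{j}_\nu \to \mathbf{j}_0$
with solutions $(\Gamma_\nu, \Theta_\nu)$ such that $\Gamma_\nu \ne 0$.
Rescaling $\Gamma_\nu$ and $\Theta_\nu$ separately,
we obtain solutions with $\| \Gamma_\nu \| = 1$
for parameters satisfying $|s_\nu| + |t_\nu| = 1$.
Equations \eqref{eq:E2} and \eqref{eq:E3} are affine linear in $\Theta$,
and their linear part is injective at $\mathbf{j}_0$ by Lemma \ref{lm:model}.
Hence the $\Theta_\nu$ are bounded.
A limit of a subsequence contradicts Lemma \ref{lm:model}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}.(3)]
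The last assertion is Lemma \ref{lm:quadrics}. For the first, we may assume $r = N+1$.
Fix a point $p$ of an affine chart, and take it as the origin.
Once the points $g_a^{-1} p \in U_a$ are fixed,
$(g_a)$ runs over a product of cosets of the stabilizer of $p$.
This is an irreducible variety, on which $\mathbf{j}$ is a regular function.

We claim that its image is not contained in $\cB$.
By linear maps we can prescribe each $v_a$.
By dilations and \eqref{eq:scaling} we can make each $B_a$ arbitrarily small.
The projective transformation $x \mapsto x/(1 - \alpha(x))$
replaces $(v,B)$ with $(v, B + \alpha(v) \, \mathrm{id} + v \otimes \alpha)$,
and we apply it to the last camera with $\alpha(\one) = 1$.
Up to \eqref{eq:scaling}, we come arbitrarily close to $\mathbf{j}_0$,
and the claim follows from Lemma \ref{lm:closed}.

By Fubini's theorem, the set of $(p, (g_a))$ with $p \in \bigcap_a g_a U_a$
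and $\mathbf{j} \in \cB$ has measure zero.
Hence for almost every $(g_a)$, the points with $\mathbf{j} \notin \cB$
are dense in $\bigcap_a g_a U_a$.
The Schwarzian derivative of any reconstruction vanishes at these points,
and therefore everywhere.
\end{proof}

A physical camera can be moved only by rigid motions.
We say that a camera on an open subset of $\bR^n$ has an \emph{open field of view}
if a unit vector field along its rays has rank $n-1$ as a map to the sphere.

\begin{proposition}\label{pr:rigid}
If $\bfk = \bR$ and every $\psi_a$ has an open field of view,
then the uniqueness in Theorem \ref{th:main}.(3)
holds for almost every $(g_a) \in \mathrm{SE}(n)^r$.
\end{proposition}

\begin{proof}
Let $v$ be a unit vector field along the rays of a camera, with differential $B$ at $x$.
Then $B$ kills $v(x)$ and is invertible on $v(x)^\perp$.
Differentiating $v(x + \tau v(x)) = v(x)$,
we see that the differential at $x + \tau v(x)$ is $B(\tau) = B(1 + \tau B)^{-1}$.
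This is rational in $\tau$,
and $\tau B(\tau)$ tends to the orthogonal projection onto $v(x)^\perp$ as $\tau \to \infty$.

Again assume $r = N+1$, and fix for each camera the ray which is to pass through $p$.
The remaining parameters of $g_a$ are a rotation and a position $\tau_a$ on this ray,
and $\mathbf{j}$ is a rational function of them.
Choose the rotations so that the $v_a$ have the same directions as in $\mathbf{j}_0$.
Evaluate this function at $\tau_a = \tau^2$ for $a \le N$ and $\tau_{N+1} = \tau$,
and multiply all $B_a$ by $\tau$.
As $\tau \to \infty$, the limit is $\mathbf{j}_0$ up to \eqref{eq:scaling}.
So the image of the rational function is not contained in $\cB$, and we conclude as before.
\end{proof}

\section{Self-calibration of an unknown camera}\label{sc:self}

Let $\bfk = \bR$ and $n = 3$, and fix a connected real analytic surface $M$ of pixels.
By an \emph{analytic camera} we mean a surjective real analytic camera $\psi$
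from an open subset of $\bR^3$ to $M$ whose fiber over each $u$ lies in one line $\ell(u)$.
Rigid motions $g_1, \ldots, g_r$ give a configuration $\bsvarphi = (\psi \circ g_i^{-1})_i$,
which we restrict to any open set $U$ on which it is an embedding.

A real scene does not fill an open set.
We call $\Sigma \subset U$ \emph{thick} if it has a point $p$
such that no non-zero germ of an analytic function at $p$ vanishes on $\Sigma$.
For example, a smooth surface which is nowhere analytic is thick.

\begin{theorem}\label{th:self}
Let $\psi$ be an analytic camera with an open field of view, and let $r \ge 7$.
The following holds for almost every $(g_i) \in \mathrm{SE}(3)^r$.
Let $\bsvarphi' \colon U' \to M^r$ be obtained from any analytic camera $\psi'$
and any rigid motions $g_i'$.
If $\bsvarphi(\Sigma) \subset \bsvarphi'(U')$ for a thick set $\Sigma$,
then there are similarities $F$ and $h$ of $\bR^3$ such that
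\begin{align}
 \ell'(u) = h \, \ell(u) \ \ (u \in M), \qquad
 g_i' = F g_i h^{-1}, \qquad
 \bsvarphi'^{-1} \circ \bsvarphi |_\Sigma = F |_\Sigma.
\end{align}
\end{theorem}

To pass from projective transformations to similarities,
we use the absolute quadric of Triggs \cite{Tri}.
Consider the $8$-dimensional space of positive semi-definite $4 \times 4$ matrices $Q$
of rank three up to positive scalars, with the action $g \cdot Q = g Q g^{\mathsf T}$.
The stabilizer of $Q_0 \coloneqq \operatorname{diag}(1,1,1,0)$ is the group of similarities.
The matrices with $Q_{44} = 0$ have vanishing last row and column,
and form a $5$-dimensional subset.
Let $\Lambda \subset \PGL(4,\bR)$ be the algebraic group of transformations
preserving every line $\ell(u)$.

\begin{lemma}\label{lm:absolute}
For $Q \ne Q_0$ and any $Q'$,
the semi-algebraic set $\{ g \in \mathrm{SE}(3) \mid g \cdot Q \in \Lambda \cdot Q' \}$
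has codimension at least one, and at least two if $Q_{44} \ne 0$.
\end{lemma}

\begin{proof}
If $Q_{44} \ne 0$, the translates of $Q$ form a $3$-dimensional family.
If $Q_{44} = 0$, the rotations of $Q$ form a family of dimension at least two.
This proves the lemma when $\dim \Lambda \le 1$.

Assume $\dim \Lambda \ge 2$, and regard the rays as planes in $\bR^4$.
The matrices preserving all of them form a space of dimension at least three.
Given a point $x$ of the domain of $\psi$ on a ray $L$,
some non-zero matrix $P$ in this space kills $x$.
The vector field of $P$ is tangent to the rays and vanishes at $x$,
so its differential at $x$ takes values along $L$. Thus $P(\bR^4) \subset L$.
If a ray were skew to $L$, then $P$ would kill it and all nearby rays, which span $\bR^4$.
Hence any two rays meet. As they are not coplanar, they have a common point.
This point is finite since the field of view is open, and we take it as the origin.

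Now $\Lambda$ preserves the upper left $3 \times 3$ block of $Q'$ up to a scalar.
For the translation by $w$ followed by a rotation $O$,
the block of $g \cdot Q$ is $O Q_w O^{\mathsf T}$, where $Q_w$ depends only on $Q$ and $w$.
If the block of $Q'$ is not scalar,
each $w$ leaves a set of rotations of dimension at most one.
If it is scalar, then $Q_w$ must be scalar.
For $Q_{44} = 0$ this is impossible, since $Q_w$ is the block of $Q \ne Q_0$.
For $Q_{44} \ne 0$, the matrix $Q_w$ is a constant plus $Q_{44}(w - w_0)(w - w_0)^{\mathsf T}$
for some $w_0$.
A scalar matrix of rank at most two is zero, so at most two values of $w$ are possible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:self}]
Let $p \in \Sigma$ be as in the definition of thickness.
The local analytic equations of $\bsvarphi'(U')$ at $\bsvarphi(p)$
pull back to functions vanishing on $\Sigma$, and hence to zero.
So $F \coloneqq \bsvarphi'^{-1} \circ \bsvarphi$ is a reconstruction near $p$.
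By Proposition \ref{pr:rigid}, it is projective, provided that $(g_i)$ avoids a null set.

Put $h_i \coloneqq g_i'^{-1} F g_i$.
Then $h_i \ell(u) = \ell'(u)$ for $u$ near $\varphi_i(p)$, and hence for all $u \in M$.
Thus $h_i^{-1} h_1 \in \Lambda$.
For $Q \coloneqq F^{-1} \cdot Q_0$, we have $g_i^{-1} \cdot Q = h_i^{-1} \cdot Q_0$, so that
\begin{align}
 g_i^{-1} \cdot Q \in \Lambda \cdot (g_1^{-1} \cdot Q), \qquad i = 2, \ldots, 7.
\end{align}
For fixed $g_1$ and $Q \ne Q_0$, Lemma \ref{lm:absolute} shows that
these conditions have codimension at least $12$ if $Q_{44} \ne 0$,
and at least $6$ if $Q_{44} = 0$.
Such $Q$ depend on $8$ and $5$ parameters respectively.
Outside a further null set of $(g_i)$, we therefore have $Q = Q_0$, and $F$ is a similarity.

It follows that $h_i^{-1} h_1$ is an orientation-preserving rigid motion which preserves every ray.
It is the identity since the field of view is open, so all $h_i$ are equal to one similarity $h$.
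Finally, a point $q \in \Sigma$ is the only common point of the lines $g_i \ell(\varphi_i(q))$,
and $\bsvarphi'^{-1}(\bsvarphi(q))$ lies on their images under $F$.
Hence $\bsvarphi'^{-1}(\bsvarphi(q)) = F(q)$.
\end{proof}

Theorem \ref{th:self} uses the fact that the cameras are identical only in the last step,
and we do not know whether fewer than seven views suffice there.
All our results concern exact data,
and the stability of these reconstructions under noise remains to be studied.

\end{document}
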